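\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,stmaryrd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}
\newtheorem{The}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Prop}[Lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[Lem]{Definition}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathbb F}

\title{Multiple Commutator Formulas over Arbitrary Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an associative ring with identity and let $n\ge 3$. We prove that the multiple commutator formula
\[
\big[E_n(A,I_0),\GL_n(A,I_1),\ldots,\GL_n(A,I_m)\big]=\big[E_n(A,I_0),E_n(A,I_1),\ldots,E_n(A,I_m)\big]
\]
holds for all ideals $I_i$, and with any arrangement of brackets, if and only if $A$ satisfies the standard commutator formula. Hazrat and Zhang proved it for quasi-finite rings; our criterion adds PI-rings, exchange rings and Banach algebras. The criterion follows from a formula valid over every ring, in which the congruence subgroups are replaced by their largest subgroups satisfying the two-fold formula. This also solves a problem of Vavilov and Zhang on multiple commutators of elementary subgroups of $\GL_3$. Finally, normality of the groups $E_n(A,I)$ is not sufficient: the formula fails for $n=3$ over a free algebra $F$ with $\GL_3(F)=E_3(F)$.
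\end{abstract}

\maketitle

\section*{Introduction}

Throughout the paper $A$ is an associative ring with $1$, ideals are two-sided, and $n\ge 3$. To an ideal $I$ one attaches the principal congruence subgroup $\GL_n(A,I)$, the group $E_n(I)$ generated by the elementary matrices of level $I$, and its normal closure $E_n(A,I)$ in the elementary group $E_n(A)$. We say that $A$ satisfies the {\it standard commutator formula} (in degree $n$) if
\begin{equation}\label{scf}
\big[E_n(A),\GL_n(A,I)\big]=E_n(A,I)\qquad\text{for every ideal } I.
\end{equation}
This goes back to Bass \cite{Bass} when $n$ exceeds the stable rank, and to Suslin \cite{Sus}, Borevich and Vavilov \cite{BV} and Vaserstein \cite{V1} under commutativity conditions. It also holds for PI-rings, Banach algebras and exchange rings (see Corollary~\ref{classes}). It does not hold for all rings: Gerasimov \cite{Ger} constructed rings for which $E_n(A)$ is not normal in $\GL_n(A)$.

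Formulas with two ideals were obtained by Bass and by Mason and Stothers \cite{MS} in the stable range, and later in \cite{You,VS1,HZ1,VS2} under commutativity conditions. The proofs of You \cite{You} and of Vavilov and Stepanov \cite{VS2} derive them from \eqref{scf} by level calculations. Vavilov and Stepanov \cite{VS1} asked for a formula with any number of ideals, and Hazrat and Zhang \cite{HZ} answered their question. Below, $\llbracket H_0,\ldots,H_m\rrbracket$ is a multiple commutator with an arbitrary but fixed arrangement of brackets.

\begin{The}[Hazrat--Zhang]\label{HZthm}
Let $A$ be a quasi-finite algebra, that is, a direct limit of module finite algebras over a commutative ring. Suppose that $E_n(A,I_i)\subseteq H_i\subseteq\GL_n(A,I_i)$ for $i=0,\ldots,m$, and that $H_j=E_n(A,I_j)$ for some $j$. Then
\begin{equation}\label{mcf}
\big\llbracket H_0,\ldots,H_m\big\rrbracket=\big\llbracket E_n(A,I_0),\ldots,E_n(A,I_m)\big\rrbracket.
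\end{equation}
\end{The}

The proof rests on localization at central elements. The analogues for unitary groups \cite{HVZ1} and Chevalley groups \cite{Ste} also use localization; see \cite{HVZ2} for a survey. For general rings, Vavilov and Zhang \cite{VZ2} treated the case in which {\it all} factors are elementary. Write $I\circ J=IJ+JI$.

\begin{The}[Vavilov--Zhang]\label{VZthm}
Let $A$ be any ring, $m\ge1$ and $n\ge 4$. Then
\[
\big\llbracket E_n(I_0),\ldots,E_n(I_m)\big\rrbracket=\big[E_n(I'),E_n(I'')\big],
\]
where $I'$ and $I''$ are the $\circ$-products of the ideals in the two arguments of the outermost bracket, parenthesized in the same way as the commutator.
\end{The}

They left the case $n=3$ as \cite[Problem~1]{VZ2}; see also \cite[\S11]{VZ3}.

In this paper we prove one formula that contains both theorems and puts no condition on the ring. Let $S_n(A,I)$ be the largest subgroup $H$ of $\GL_n(A,I)$ such that
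\begin{equation}\label{twofold}
\big[H,E_n(A,J)\big]\subseteq\big[E_n(A,I),E_n(A,J)\big]\qquad\text{for every ideal }J.
\end{equation}
This group always contains $E_n(A,I)$ and $\GL_{n-1}(A,I)$. Our main result, Theorem~\ref{main}, states that over {\it every} ring, and for every $n\ge3$,
\[
\big\llbracket H_0,\ldots,H_m\big\rrbracket=\big[E_n(I'),E_n(I'')\big]
\]
whenever $E_n(I_i)\subseteq H_i\subseteq S_n(A,I_i)$ for all $i$ and $H_j\subseteq E_n(A,I_j)$ for some $j$. The groups $S_n(A,I)$ cannot be enlarged, since \eqref{twofold} is part of the case $m=1$. Nor can the elementary factor be omitted, since over commutative rings the nilpotency class of $\GL_n/E_n$ is unbounded \cite{Bak}.

It follows that the conclusion of Theorem~\ref{HZthm} holds for a ring $A$ {\it if and only if} $A$ satisfies \eqref{scf} (Corollary~\ref{criterion}), and that Theorem~\ref{VZthm} holds for $n=3$ (Corollary~\ref{rank2}). One may ask whether \eqref{scf} can be relaxed to normality of the relative elementary subgroups. In \S\ref{example} we show that for $n=3$ it cannot; we do not know the answer to this last question for $n\ge4$.

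We use no localization. The difficulty is to show that a matrix $g\in S_n(A,K)$ commutes with $[e_{12}(a),e_{21}(b)]$, for $a\in I$ and $b\in J$, modulo $[E_n(A,I\circ J),E_n(A,K)]$. The three subgroups lemma gives this only modulo a larger group. We compute the two error terms from the entries of $g$ (Lemma~\ref{entry}) and show that they cancel. The generators of Vavilov and Zhang \cite{VZ1} and of van der Kallen \cite{vdK} are used throughout, and our congruences between elementary commutators refine those of \cite{VZ2,VZ3}.

\section{Preliminaries}

\subsection{}\label{sub:comm}
For elements of a group we write ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. The symbol $[H_0,\ldots,H_m]$ means the left-normed commutator. We shall use the following facts.
\begin{itemize}
\item[(C1)] $[x,yz]=[x,y]\cdot{}^y[x,z]$.
\item[(C2)] $[xy,z]={}^x[y,z]\cdot[x,z]$.
\item[(C3)] If $X,Y,Z$ are normal subgroups, then $[[X,Y],Z]\subseteq[[X,Z],Y]\cdot[[Y,Z],X]$.
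\end{itemize}

\subsection{}\label{sub:el}
The entries of $g\in\GL_n(A)$ are denoted by $g_{ij}$, and those of $g^{-1}$ by $g'_{ij}$. The elementary matrices satisfy
\begin{itemize}
\item[(E1)] $e_{ij}(a)e_{ij}(b)=e_{ij}(a+b)$;
\item[(E2)] $[e_{ij}(a),e_{kl}(b)]=1$ for $i\ne l$, $j\ne k$;
\item[(E3)] $[e_{ij}(a),e_{jk}(b)]=e_{ik}(ab)$ for $i\ne k$.
\end{itemize}
Let $\GL^{(k)}(I)$ be the group of matrices in $\GL_n(A,I)$ whose $k$-th row and $k$-th column are those of the identity matrix. Thus $\GL^{(n)}(I)=\GL_{n-1}(A,I)$. For $h\in\GL^{(k)}(A)$, $r\in A$ and $i\ne k$, matrix multiplication gives
\begin{equation}\label{levi}
[h,e_{ik}(r)]=\prod_{s\ne k}e_{sk}\big((h-1)_{si}\,r\big),\qquad
[h,e_{ki}(r)]=\prod_{s\ne k}e_{ks}\big(r\,(h^{-1}-1)_{is}\big).
\end{equation}
We put
\[
\EE(I,J)=\big[E_n(A,I),E_n(A,J)\big],\qquad y_{ij}(a,b)=[e_{ij}(a),e_{ji}(b)].
\]
Then $y_{ij}(a,b)^{-1}=y_{ji}(b,a)$. The matrix $y_{ij}(a,b)$ differs from the identity only in the block with indices $i,j$, where it equals
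\begin{equation}\label{ymatrix}
\begin{pmatrix}1+ab+abab&-aba\\ bab&1-ba\end{pmatrix}.
\end{equation}

\subsection{}\label{sub:known}
The next three lemmas hold over any ring. The first is the usual level calculation; see \cite[Lemma~5]{VZ3}. Its last inclusion holds because $1+\alpha$ and $1+\beta$ commute modulo $I\circ J$ when $\alpha$ has entries in $I$ and $\beta$ has entries in $J$.

\begin{Lem}\label{level}
For ideals $I,J$ one has
\[
E_n(A,I\circ J)\subseteq\big[E_n(I),E_n(J)\big]\subseteq\big[\GL_n(A,I),\GL_n(A,J)\big]\subseteq\GL_n(A,I\circ J).
\]
\end{Lem}

In particular $\EE(I,A)=E_n(A,I)$, and $E_n(A)$ is perfect. Note also that $\EE(I,J)$ is a normal subgroup of $E_n(A)$ contained in $E_n(A,I)\cap E_n(A,J)$.

\begin{Lem}[{\cite[Theorems~1 and~2]{VZ1}}]\label{gen}
The group $\EE(I,J)$ is generated by $E_n(A,I\circ J)$ and the elements $y_{12}(a,b)$ with $a\in I$, $b\in J$. Consequently $\EE(I,J)=[E_n(I),E_n(J)]$.
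\end{Lem}

\begin{Lem}[{\cite[Lemma~2.2]{vdK}; see also \cite[Lemma~11]{VZ3}}]\label{vdk}
Fix an index $s$. The group $E_n(A,I)$ is generated by $E_n(I)$ and those of its elements which differ from the identity only in a $2\times2$ block with indices $r,s$, for some $r\ne s$.
\end{Lem}

\section{Commutator subgroups}

\subsection{}
We first introduce the groups that will replace the congruence subgroups.

\begin{defn}
Let $\Gamma$ be the group of all $g\in\GL_n(A)$ that normalize $E_n(A,J)$ for every ideal $J$. For an ideal $I$, let $S_n(A,I)$ be the set of all $g\in\Gamma\cap\GL_n(A,I)$ such that $[g,x]\in\EE(I,J)$ for every ideal $J$ and every $x\in E_n(A,J)$.
\end{defn}

The groups $E_n(A,J)$ and $\EE(I,J)$ are normal in $\Gamma$. The last condition in the definition says that $g$ centralizes the normal subgroup $E_n(A,J)/\EE(I,J)$ of $\Gamma/\EE(I,J)$. Hence $S_n(A,I)$ is a normal subgroup of $\Gamma$, and it contains $E_n(A,I)$. A subgroup of $\GL_n(A,I)$ satisfying \eqref{twofold} normalizes every $E_n(A,J)$, so it lies in $S_n(A,I)$. Thus the definition agrees with the one in the introduction. Whenever we apply (C3), the ambient group is $\Gamma$.

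\begin{Lem}\label{test}
Let $g\in\GL_n(A)$. Suppose that $[g,e]\in E_n(A,I)$ for all $e\in E_n(A)$, and that $[g,e_{1n}(b)]\in\EE(I,J)$ for all $b\in J$. Then $[g,x]\in\EE(I,J)$ for all $x\in E_n(A,J)$.
\end{Lem}
\begin{proof}
Conjugation by $g$ maps $E_n(A)$ into itself. The group $E_n(A,J)$ is generated by the elements ${}^ez$ with $z=e_{1n}(b)$, $b\in J$ and $e\in E_n(A)$. Modulo $\EE(I,J)$ we have
\[
{}^g({}^ez)={}^{[g,e]e}({}^gz)\equiv{}^{[g,e]}({}^ez)\equiv{}^ez.\qedhere
\]
\end{proof}

The next lemma is due to Vavilov and Zhang (\cite[Theorem~5]{VZ3} and \cite[Lemma~7]{VZ2}). We include a short proof.

\begin{Lem}\label{block}
The product $D_n(A,I)=E_n(A,I)\GL^{(k)}(I)$ is a subgroup of $S_n(A,I)$ and does not depend on $k$. For any ideals $I,J,K$ one has $\EE(I,J)\subseteq D_n(A,I\circ J)$ and
\begin{equation}\label{triple}
\big[\EE(I,J),E_n(A,K)\big]\subseteq\EE(I\circ J,K).
\end{equation}
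\end{Lem}
\begin{proof}
Let $h\in\GL^{(n)}(I)$. The matrices $e_{in}(r)$ and $e_{ni}(r)$ generate $E_n(A)$, so \eqref{levi} shows that $[h,e]\in E_n(A,I)$ for all $e\in E_n(A)$. It also shows that $[h,e_{1n}(b)]\in E_n(IJ)\subseteq\EE(I,J)$ for $b\in J$. By Lemma~\ref{test}, $\GL^{(n)}(I)\subseteq S_n(A,I)$. The groups $\GL^{(k)}(I)$ are conjugate by signed permutation matrices in $E_n(A)$, and $E_n(A)$ centralizes $S_n(A,I)$ modulo $E_n(A,I)$. This proves the first assertion.

The inclusion $\EE(I,J)\subseteq D_n(A,I\circ J)$ follows from Lemma~\ref{gen} and \eqref{ymatrix}. It implies \eqref{triple}, because $D_n(A,I\circ J)\subseteq S_n(A,I\circ J)$.
\end{proof}

The following is the level calculation of \cite{You,VS2}, arranged so that only ideals inside $I$ occur.

\begin{Lem}\label{SG}
Suppose that $[E_n(A),\GL_n(A,X)]=E_n(A,X)$ for every ideal $X$ of $A$ contained in $I$. Then $S_n(A,I)=\GL_n(A,I)$.
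\end{Lem}
\begin{proof}
Let $g\in\GL_n(A,I)$, let $J$ be an ideal and let $b\in J$. By hypothesis and Lemma~\ref{level},
\[
h=[g,e_{12}(b)]\in E_n(A)\cap\GL_n(A,I\circ J),\qquad p=[g,e_{2n}(1)]\in E_n(A,I).
\]
In $E_n(A)/\EE(I,J)$ the element $h$ is central, by the hypothesis for $X=I\circ J$, and $p$ centralizes $E_n(A,J)$. In this quotient, therefore,
\[
{}^ge_{1n}(b)=\big[h\,e_{12}(b),p\,e_{2n}(1)\big]=[e_{12}(b),p]\cdot{}^pe_{1n}(b)=e_{1n}(b).
\]
Now apply Lemma~\ref{test}.
\end{proof}

\subsection{}
The proof of the main result compares two expansions of one commutator.

\begin{Lem}\label{swap}
Let $u\in E_n(A,I)$, $v\in E_n(A,J)$ and $g\in S_n(A,K)$. Put $p=[g,u]\in\EE(I,K)$, $q=[g^{-1},v]\in\EE(J,K)$ and $w=[u,qv]$. Then, modulo $\EE(I\circ J,K)$,
\begin{equation}\label{swap1}
w\equiv[u,q][u,v],\qquad [g,w]\equiv[p,v][u,q]^{-1}.
\end{equation}
In particular, for $a\in I$, $b\in J$, $\kappa\in K$ and distinct indices $i,j,k$,
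\begin{equation}\label{swap2}
y_{ij}(a\kappa,b)\equiv y_{ik}(a,\kappa b)\pmod{\EE(I\circ J,K)}.
\end{equation}
\end{Lem}
\begin{proof}
We have ${}^gu=pu$ and ${}^g(qv)=v$. The elements $p$, $q$ and $[p,v]$ lie in $E_n(A,K)$, so by \eqref{triple} they commute with $[u,v]$ modulo $\EE(I\circ J,K)$. Hence (C1) and (C2) give
\[
w=[u,q]\cdot{}^q[u,v]\equiv[u,q][u,v],\qquad {}^gw=[pu,v]={}^p[u,v]\cdot[p,v]\equiv[p,v][u,v].
\]
This proves \eqref{swap1}. Now take $u=e_{ik}(a)$, $v=e_{ji}(b)$ and $g=e_{kj}(-\kappa)$. Then $p=e_{ij}(a\kappa)$ and $q=e_{ki}(\kappa b)$, while $[g,w]\equiv1$ by \eqref{triple}. This is \eqref{swap2}.
\end{proof}

The next lemma expresses a commutator through a single matrix entry. It is essential that the error term contains the unrelativized group $E_n(X\circ J)$, and not $E_n(A,X\circ J)$.

\begin{Lem}\label{entry}
Let $X,J$ be ideals, $p\in D_n(A,X)$, $b\in J$ and $k\ne l$. Then
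\[
[p,e_{kl}(b)]\in y_{lk}(p_{lk},b)\cdot E_n(X\circ J)\cdot\EE(X\circ J,X).
\]
\end{Lem}
\begin{proof}
Put $v=e_{kl}(b)$ and $N_0=\EE(X\circ J,X)$. By \eqref{triple}, $E_n(A,X)$ centralizes $\EE(X,J)/N_0$. In particular this quotient is abelian, and so
\[
B=\EE(X,J)\big/E_n(X\circ J)N_0
\]
is an abelian group. By (C2), $\varphi(p)=[p,v]$ defines a homomorphism $\varphi\colon E_n(A,X)\to B$.

It follows that the map $X\to B$, $x\mapsto\varphi(e_{lk}(x))=y_{lk}(x,b)$, is additive. Choose an index $s\ne k,l$. For $x,x'\in X$, \eqref{swap2} gives $y_{lk}(xx',b)\equiv y_{ls}(x,x'b)$ modulo $N_0$, and $y_{ls}(x,x'b)\in N_0$. So this additive map vanishes on $X^2$. Since $p\mapsto p_{lk}$ is a homomorphism $\GL_n(A,X)\to X/X^2$, the formula $\psi(p)=y_{lk}(p_{lk},b)$ defines a second homomorphism $\psi\colon E_n(A,X)\to B$.

We compare $\varphi$ and $\psi$ on the generators of Lemma~\ref{vdk}, with the index $s$ just chosen. They agree on $e_{lk}(x)$, and both are trivial on $e_{kl}(x)$. Every other generator $p$ can be taken in $\GL^{(k)}(X)$ or in $\GL^{(l)}(X)$. For such $p$ we have $p_{lk}=0$, and $[p,v]\in E_n(X\circ J)$ by \eqref{levi}. Hence $\varphi=\psi$, which proves the lemma for $p\in E_n(A,X)$.

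In general write $p=p_0h$ with $p_0\in E_n(A,X)$ and $h\in\GL^{(k)}(X)$. Then $p_{lk}=(p_0)_{lk}$ and $[p,v]={}^{p_0}[h,v]\cdot[p_0,v]$. The first factor is trivial in $B$ by \eqref{levi}.
\end{proof}

\subsection{}\label{sub:W}
Given ideals $I,J,K$, we put
\[
L=I\circ J,\qquad M=L\cap K,\qquad Q=L\circ K,\qquad N=\EE(L,K).
\]
Then $E_n(A,Q)\subseteq N\subseteq E_n(A,L)\cap\GL_n(A,Q)$, and
\[
M^2\subseteq Q,\qquad\EE(M,M)\subseteq N,\qquad(I\circ K)\circ J+(J\circ K)\circ I\subseteq M.
\]
By \eqref{triple}, the group
\[
W=\big(\EE(I,J)\cap E_n(A,K)\big)\big/N
\]
is abelian and is centralized by both $\EE(I,J)$ and $E_n(A,K)$. We write $W$ additively. For $a\in I$ and $b\in J$, identities (C1) and (C2) show that $x\mapsto y_{ij}(x,b)$ and $x'\mapsto y_{ij}(a,x')$ are additive maps from $I\cap K$ and $J\cap K$, respectively, to $W$.

\begin{Lem}\label{rel}
Let $a\in I$, $b\in J$ and $\kappa\in K$. The following hold in $W$.
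\begin{itemize}
\item[(1)] If $x\in IK$, then $y_{ij}(x,b)$ does not depend on $j\ne i$. If $x\in KI$, then it does not depend on $i\ne j$.
\item[(2)] $y_{ij}(a\kappa,b)=y_{ij}(a,\kappa b)$ and $y_{ij}(\kappa a,b)=y_{ij}(a,b\kappa)$.
\item[(3)] $y_{ij}(x,b)=0$ for $x\in IKI$, and $y_{ij}(a,x')=0$ for $x'\in JKJ$.
\end{itemize}
\end{Lem}
\begin{proof}
(1) Let $y=y_{ij}(x,b)$ and $k\ne i,j$, so that $y\in\GL^{(k)}(A)$. If $x\in IK$, then $bx\in Q$. By \eqref{ymatrix}, the $j$-th row and column of $y^{\pm1}$ are those of the identity modulo $Q$. By \eqref{levi}, $y$ commutes modulo $E_n(A,Q)\subseteq N$ with all $e_{jk}(r)$ and $e_{kj}(r)$, hence with $e_{kj}(1)e_{jk}(-1)e_{kj}(1)$. This signed permutation matrix conjugates $y$ to $y_{ik}(x,b)$. If $x\in KI$, then $xb\in Q$, and the same argument applies to the index $i$.

(2) The first equality follows from \eqref{swap2} and (1). Interchanging $I$ and $J$ changes neither $N$ nor $W$, so also $y_{ji}(b\kappa,a)=y_{ji}(b,\kappa a)$. Taking inverses gives the second equality.

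(3) For $a'\in I$, part (2) gives $y_{ij}(a\kappa a',b)=y_{ij}(a,\kappa a'b)$. The latter lies in $E_n(A,Q)$, since $\kappa a'b\in Q$. Now use additivity. The second assertion is symmetric.
\end{proof}

\begin{Lem}\label{offdiag}
$E_n(M)N\cap\GL_n(A,Q)=N$.
\end{Lem}
\begin{proof}
The generators of $E_n(M)$ commute modulo $N$. So an element of $E_n(M)N$ is congruent modulo $N$ to a product $\prod_{i\ne j}e_{ij}(\mu_{ij})$ with $\mu_{ij}\in M$, in which each position occurs once. As $M^2\subseteq Q$, the $(i,j)$-entry of this product is $\mu_{ij}$ modulo $Q$. If the product lies in $\GL_n(A,Q)$, then all $\mu_{ij}\in Q$, and the product lies in $N$.
\end{proof}

\section{Main result}

We prove two triple formulas, and then deduce the general one by induction. The ring $A$ is arbitrary, and we keep the notation of \S\ref{sub:W}.

\begin{The}\label{first}
For any ideals $I,J,K$ of $A$,
\[
\Big[\big[E_n(A,I),E_n(A,J)\big],S_n(A,K)\Big]=\big[E_n(A,I\circ J),E_n(A,K)\big].
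\]
\end{The}
\begin{proof}
The right hand side is $N$, and it is contained in the left hand side by Lemma~\ref{level}. For the converse, let $g\in S_n(A,K)$.

\smallskip
{\it Step 1: reduction to an additive map.} For $w\in\EE(I,J)$, the commutator $[g,w]$ lies in $\EE(I,J)\cap E_n(A,K)\cap\GL_n(A,Q)$. Let $c(w)$ be its class in $W$. By (C1), $c\colon\EE(I,J)\to W$ is a homomorphism. It vanishes on $E_n(A,L)$ by the definition of $S_n(A,K)$. By (C2) and \eqref{triple}, it does not change when $g$ is replaced by $eg$ with $e\in E_n(A,K)$.

Fix $a\in I$, and put
\[
f(b)=c\big(y_{12}(a,b)\big),\qquad b\in J.
\]
By \eqref{triple} with $K=A$, the group $E_n(A)$ centralizes $\EE(I,J)/E_n(A,L)$. So $f$ is additive by (C1). In view of Lemma~\ref{gen}, it suffices to show that $f=0$.

\smallskip
{\it Step 2: we claim that}
\begin{equation}\label{vanish}
f(g'_{2k}\,b\,g_{l1})=0\qquad\text{for all } b\in J\text{ and }k\ne l.
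\end{equation}
Apply Lemma~\ref{swap} with $u=e_{12}(a)$ and $v=e_{kl}(b)$, and let $p,q,w$ be as in that lemma. Put $\alpha=u-1$ and $\beta=v-1$. Then
\[
p=(1+g\alpha g^{-1})(1-\alpha),\qquad q=(1+g^{-1}\beta g)(1-\beta).
\]
Since $g'_{21}$ and $g_{lk}$ lie in $K$, the entries of $\alpha g^{-1}\alpha$ lie in $IKI$ and those of $\beta g\beta$ lie in $JKJ$. Write
\[
g_{l1}=\delta_{l1}+\kappa,\qquad g'_{2k}=\delta_{2k}+\lambda,\qquad\delta=\delta_{l1}\delta_{2k},
\]
where $\kappa,\lambda\in K$. Then $p_{lk}\equiv x$ modulo $IKI$ and $q_{21}\equiv x'$ modulo $JKJ$, where
\begin{align*}
x&=g_{l1}\,a\,g'_{2k}-\delta a=\delta_{2k}\,\kappa a+\delta_{l1}\,a\lambda+\kappa a\lambda,\\
x'&=g'_{2k}\,b\,g_{l1}-\delta b=\delta_{2k}\,b\kappa+\delta_{l1}\,\lambda b+\lambda b\kappa.
\end{align*}

Let $U$ be the image of $E_n(M)$ in $W$. By Lemma~\ref{block}, $p\in D_n(A,I\circ K)$ and $q\in D_n(A,J\circ K)$. We apply Lemma~\ref{entry} to $[p,v]$ and to $[q,u]$. In both cases the error term is contained in $E_n(M)N$. Together with Lemma~\ref{rel}(3), this gives
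\begin{equation}\label{modU}
[p,v]\equiv y_{lk}(x,b),\qquad[u,q]\equiv y_{12}(a,x')\pmod U.
\end{equation}

If $k\ne2$ then $x\in IK$, and if $l\ne1$ then $x\in KI$. Hence Lemma~\ref{rel}(1) gives $y_{lk}(x,b)=y_{12}(x,b)$. (When both $k\ne2$ and $l\neq1$, either index may be changed, and for $n\ge3$ such changes connect all positions.) Applying Lemma~\ref{rel}(2) to the three terms of $x$ gives $y_{12}(x,b)=y_{12}(a,x')$. Therefore \eqref{swap1} and \eqref{modU} yield
\[
c(w)=[p,v]-[u,q]\in U.
\]
But $[g,w]\in\GL_n(A,Q)$, so $c(w)=0$ by Lemma~\ref{offdiag}.

We now evaluate $c(w)$ in a second way, recalling that $c$ vanishes on $E_n(A,L)\supseteq E_n(M)N$. By \eqref{swap1}, $c(w)=c([u,q])+c([u,v])$. The first summand is $f(x')$ by \eqref{modU}. The commutator $[u,v]$ equals $y_{12}(a,b)$ if $\delta=1$, and lies in $E_n(L)$ if $\delta=0$. So the second summand is $f(\delta b)$. Thus $0=f(x'+\delta b)$, which is \eqref{vanish}.

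\smallskip
{\it Step 3: the terms with $k=l$.} Put $f_k(b)=f(g'_{2k}\,b\,g_{k1})$. Let $k\ne l$, and let $\kappa\in K$ be arbitrary. Replacing $g$ by $e_{lk}(\kappa)g$ does not change $f$, so Step~2 applied to this matrix gives
\[
f\big((g'_{2k}-g'_{2l}\kappa)\,b\,(g_{l1}+\kappa g_{k1})\big)=0.
\]
On expanding, two of the four terms vanish by \eqref{vanish}, and we obtain
\[
f_k(b\kappa)=f_l(\kappa b)\qquad\text{for all }k\ne l.
\]
Since $n\ge3$, these equalities force all $2n$ values $f_k(b\kappa)$, $f_l(\kappa b)$ to coincide. Hence all $f_k$ agree with $f_1$ on $J\circ K$, and $f_1(rb)=f_1(br)$ whenever $r\in K$ or $r\in1+K$.

Finally, every $b\in J$ can be written as
\[
b=\sum_{k,l}g'_{2k}\,\big(g_{k2}\,b\,g'_{1l}\big)\,g_{l1}.
\]
By \eqref{vanish}, only the terms with $k=l$ contribute to $f(b)$. For each $k$ at least one of $g_{k2}$ and $g'_{1k}$ lies in $K$, so $g_{k2}\,b\,g'_{1k}\in J\circ K$. Therefore
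\[
f(b)=\sum_kf_k(g_{k2}\,b\,g'_{1k})=\sum_kf_1(g_{k2}\,b\,g'_{1k})=f_1\Big(b\sum_kg'_{1k}g_{k2}\Big)=0.\qedhere
\]
\end{proof}

\begin{The}\label{second}
For any ideals $I,J$ of $A$ one has $[S_n(A,I),S_n(A,J)]\subseteq S_n(A,I\circ J)$. That is, for every ideal $K$,
\[
\Big[\big[S_n(A,I),S_n(A,J)\big],E_n(A,K)\Big]\subseteq\big[E_n(A,I\circ J),E_n(A,K)\big].
\]
\end{The}
\begin{proof}
Put $H=[S_n(A,I),S_n(A,J)]$, $Y=[H,E_n(A,K)]$ and $E=E_n(A)$. By Lemma~\ref{level}, $H\subseteq\GL_n(A,L)$ and $Y\subseteq\GL_n(A,Q)$. By (C3), Theorem~\ref{first} and Lemma~\ref{block},
\begin{equation}\label{Y}
\begin{split}
Y&\subseteq\big[\EE(I,K),S_n(A,J)\big]\cdot\big[\EE(J,K),S_n(A,I)\big]\\
&=\EE(I\circ K,J)\cdot\EE(J\circ K,I)\subseteq D_n(A,M).
\end{split}
\end{equation}
In the special case $K=A$ this gives $[H,E]\subseteq\EE(I,J)$. As $E$ is perfect, (C3) and \eqref{triple} then show that
\begin{equation}\label{HE}
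[H,E]=[H,[E,E]]\subseteq[[H,E],E]\subseteq[\EE(I,J),E]\subseteq E_n(A,L).
\end{equation}

Return to an arbitrary $K$, and let $p\in Y$ and $r\in A$. By \eqref{Y}, we may apply Lemma~\ref{entry} to the ideals $M$ and $A$. It gives
\[
[p,e_{kl}(r)]\in y_{lk}(p_{lk},r)\cdot E_n(M)\cdot\EE(M,M)\subseteq E_n(M)N,
\]
because $p_{lk}\in Q$. This commutator also lies in $\GL_n(A,Q)$, hence in $N$ by Lemma~\ref{offdiag}. So $[Y,E]\subseteq N$. Using (C3) and \eqref{HE}, we conclude that
\[
Y=\big[H,[E_n(A,K),E]\big]\subseteq[Y,E]\cdot\big[[H,E],E_n(A,K)\big]\subseteq N.\qedhere
\]
\end{proof}

An arrangement of brackets $T$ on subgroups $H_i$ determines a subgroup $H_T$. It also determines an ideal $I_T$, obtained by replacing each $H_i$ by $I_i$ and each commutator by the product $\circ$. If $T$ has at least two entries, we write $T=[T',T'']$, where $T'$ and $T''$ are the arguments of the outermost bracket.

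\begin{The}\label{main}
Let $A$ be any associative ring with $1$, let $n\ge3$ and $m\ge1$, and let $I_0,\ldots,I_m$ be ideals of $A$. Let $H_0,\ldots,H_m$ be subgroups with
\[
E_n(I_i)\subseteq H_i\subseteq S_n(A,I_i),\qquad i=0,\ldots,m,
\]
and suppose that $H_j\subseteq E_n(A,I_j)$ for some $j$. Then for every arrangement of brackets $T=[T',T'']$,
\[
\big\llbracket H_0,\ldots,H_m\big\rrbracket=\big\llbracket E_n(A,I_0),\ldots,E_n(A,I_m)\big\rrbracket=\big[E_n(I_{T'}),E_n(I_{T''})\big].
\]
\end{The}
\begin{proof}
By Lemma~\ref{level}, Theorem~\ref{second} and induction, every sub-arrangement $P$ of $T$ satisfies
\begin{equation}\label{bounds}
E_n(I_P)\subseteq H_P\subseteq S_n(A,I_P).
\end{equation}
Hence $H_T$ contains $[E_n(I_{T'}),E_n(I_{T''})]$, which equals $\EE(I_{T'},I_{T''})$ by Lemma~\ref{gen}.

We prove the opposite inclusion by induction on $m$. By symmetry we may assume that $H_j$ occurs in $T'$. By \eqref{bounds}, $H_T\subseteq[H_{T'},S_n(A,I_{T''})]$. If $T'$ consists of $H_j$ alone, this is contained in $\EE(I_{T'},I_{T''})$ by the definition of $S_n$. Otherwise $T'=[P',P'']$, and $H_{T'}=\EE(I_{P'},I_{P''})$ by induction. Since $I_{P'}\circ I_{P''}=I_{T'}$, Theorem~\ref{first} gives $H_T\subseteq\EE(I_{T'},I_{T''})$.

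The answer does not depend on the choice of the $H_i$, and $H_i=E_n(A,I_i)$ is an admissible choice. This gives the remaining equality.
\end{proof}

By Lemma~\ref{block}, over any ring one may take $H_i=E_n(A,I_i)\GL_{n-1}(A,I_i)$ for all $i\ne j$. The choice $H_i=E_n(I_i)$ solves \cite[Problem~1]{VZ2}.

\begin{Cor}\label{rank2}
Theorem~\ref{VZthm} holds for $n=3$. In particular, for any ring and any ideals $I_0,I_1,I_2,I_3$,
\[
\Big[\big[E_3(I_0),E_3(I_1)\big],\big[E_3(I_2),E_3(I_3)\big]\Big]=\big[E_3(I_0\circ I_1),E_3(I_2\circ I_3)\big].
\]
\end{Cor}

We can now describe exactly the rings for which the Hazrat--Zhang formula holds.

\begin{Cor}\label{criterion}
For an associative ring $A$ with $1$ and $n\ge3$, the following are equivalent.
\begin{itemize}
\item[(1)] $A$ satisfies the standard commutator formula \eqref{scf}.
\item[(2)] Formula \eqref{mcf} holds for all $m\ge1$, all arrangements of brackets, all ideals $I_i$, and all subgroups $E_n(I_i)\subseteq H_i\subseteq\GL_n(A,I_i)$ such that $H_j\subseteq E_n(A,I_j)$ for some $j$.
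\item[(3)] There is an $m\ge1$ such that, for all ideals $I_0,\ldots,I_m$,
\[
\big[E_n(A,I_0),\GL_n(A,I_1),\ldots,\GL_n(A,I_m)\big]=\big[E_n(A,I_0),\ldots,E_n(A,I_m)\big].
\]
\end{itemize}
\end{Cor}
\begin{proof}
Lemma~\ref{SG} and Theorem~\ref{main} show that (1) implies (2), and (3) is a special case of (2). In (3) take $I_0=\cdots=I_{m-1}=A$ and $I_m=I$. Since $E_n(A)$ is perfect, the left hand side contains $[E_n(A),\GL_n(A,I)]$, while the right hand side is $E_n(A,I)$. This gives (1).
\end{proof}

By Lemma~\ref{SG}, for a given family of ideals it is enough to know \eqref{scf} for the ideals contained in one of the $I_i$ with $i\ne j$.

\begin{Cor}\label{classes}
Let $n\ge3$. The multiple commutator formula, in the form of Corollary~\ref{criterion}(2), holds over exchange rings, over Banach algebras and over PI-rings.
\end{Cor}
\begin{proof}
Formula \eqref{scf} is proved for exchange rings by Preusser \cite[Theorem~2]{Pre}, and for Banach algebras by Vaserstein \cite{V2}. Golubchik and Mikhalev \cite{GM} proved that $E_n(B)$ is normal in $\GL_n(B)$ for every PI-ring $B$ and $n\ge3$. We deduce \eqref{scf} from this by the classical doubling argument.

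Let $I$ be an ideal of a PI-ring $A$. Then $B=\{(r,s)\in A\times A\mid r-s\in I\}$ is a PI-ring. For $g\in\GL_n(A,I)$ and $e\in E_n(A)$ we have $(1,g)\in\GL_n(B)$ and $(e,e)\in E_n(B)$. Hence $(1,[g,e])\in E_n(B)$. The two components of an element of $E_n(B)$ have the same image in $E_n(A)/E_n(A,I)$, as one sees on generators. Therefore $[g,e]\in E_n(A,I)$.
\end{proof}

\section{Normality is not sufficient}\label{example}

Formula \eqref{scf} implies that every $E_n(A,I)$ is normal in $\GL_n(A)$. We show that the converse fails, so that normality cannot replace condition (1) of Corollary~\ref{criterion}. The use of a loop in a rank two building is adapted from Wendt's counterexample to the centrality of $K_2$ in rank two \cite{Wen}.

We need two results on a free algebra $F$ over a field $\Bbbk$. By Cohn \cite{Cohn}, $\GL_n(F)$ is generated by elementary and diagonal matrices. By Silvester \cite{Sil}, for $n\geq3$ the kernel of $\St_n(F)\to E_n(F)$ is generated by the symbols $\{\lambda,\mu\}$ with $\lambda,\mu\in\Bbbk^*$. For $\Bbbk=\FF_2$ this means that $\GL_n(F)=E_n(F)$, and that (E1)--(E3) are defining relations for this group.

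\begin{Prop}\label{free}
Let $F=\FF_2\langle x,t\rangle$ and let $I$ be the ideal generated by $xt-tx$. Then all relative elementary subgroups are normal in $\GL_3(F)=E_3(F)$, but
\[
\big[E_3(F),\GL_3(F,I)\big]\ne E_3(F,I).
\]
\end{Prop}
\begin{proof}
Put $R=F/I=\FF_2[x,t]$, and denote reduction modulo $I$ by a bar. Let $\mathbb K=\FF_2(x)$ and $\mathcal O=\mathbb K[[t^{-1}]]$. Let $\Delta$ be the Bruhat--Tits building of $\SL_3$ over $\mathbb K((t^{-1}))$, a contractible simplicial complex of dimension two \cite{AB}. Its standard apartment $\mathcal A$ has as vertices the classes $v(d_1,d_2,d_3)$ of the lattices $t^{d_1}\mathcal O\oplus t^{d_2}\mathcal O\oplus t^{d_3}\mathcal O$. A matrix $s$ of determinant $1$ fixes this vertex if and only if $\deg_ts_{ij}\le d_i-d_j$ for all $i,j$. The vertices
\[
v_0=v(0,0,0),\qquad v_1=v(0,1,0),\qquad v_2=v(0,1,1)
\]
span a triangle.

Let $Y=\SL_3(R)\cdot\mathcal A$. Taking chains with coefficients in $\FF_2$, form the $\SL_3(R)$-module $V=C_1(\Delta)/\partial C_2(Y)$. For a vertex $v$ of $\mathcal A$, let $\pi_v\in V$ be the class of an edge path in $\mathcal A$ from $v_1$ to $v$. This class does not depend on the path. In $V\rtimes\SL_3(R)$ put
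\[
\varphi(e_{ij}(r))=\pi_v\,e_{ij}(\bar r)\,\pi_v^{-1},
\]
where $v$ is any vertex of $\mathcal A$ fixed by $e_{ij}(\bar r)$. The choice of $v$ is irrelevant, because the fixed vertices span a connected subcomplex of $\mathcal A$. The matrices occurring in any one of the relations (E1)--(E3) are upper triangular for a suitable ordering of the indices, so they fix a common vertex of $\mathcal A$. Hence $\varphi$ extends to a homomorphism on $E_3(F)$. It is trivial on $E_3(F,I)$.

Let $a=e_{13}(x)e_{23}(t)$ and $b=e_{31}(t)e_{32}(x)$, and let $\gamma=e_{21}(t/x)\in\SL_3(\mathbb K[t])$. Then $\bar a={}^\gamma e_{13}(x)$ and $\bar b={}^\gamma e_{32}(x)$. So $H=\langle\bar a,\bar b\rangle$ is dihedral of order $8$, and
\[
g=(ab)^4\in\GL_3(F,I).
\]
Both factors of $\bar a$ fix $v_1$, and both factors of $\bar b$ fix $v_2$. If $\varepsilon$ denotes the edge $v_1v_2$, then $\varphi(a)=\bar a$ and $\varphi(b)=\varepsilon\bar b\varepsilon^{-1}$. Therefore
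\[
\varphi(g)=\sum_{i=0}^3(\bar a\bar b)^i(\bar a+\bar a\bar b)\varepsilon=\sum_{h\in H}h\varepsilon\in V.
\]

The matrix $\gamma$ fixes $v_1$ and $v_2$. So $u=\gamma v_0$, $v_1$ and $v_2$ span a triangle $\tau$, and $H$ fixes $u$. No nontrivial element of $\langle e_{13}(x),e_{32}(x)\rangle$ fixes both $v_1$ and $v_2$, so the eight triangles $h\tau$, $h\in H$, are distinct. Let $\sigma$ be their sum. Since $\bar a$ fixes the edge $uv_1$ and $\bar b$ fixes the edge $uv_2$, the edges through $u$ cancel in pairs in $\partial\sigma$. Thus $\varphi(g)=\partial\sigma$.

We claim that $u\notin Y$. Otherwise $u=s\,v(d_1,d_2,d_3)$ for some $s\in\SL_3(R)$. After shifting the $d_i$ by a constant, $z=s^{-1}\gamma$ maps $\mathcal O^3$ onto $\bigoplus_i t^{d_i}\mathcal O$. Then $\sum d_i=0$, and the entries in the $i$-th row of $z$ are polynomials in $t$ of degree at most $d_i$. No row is zero, so all $d_i=0$ and $z$ does not depend on $t$. Setting $t=0$ shows that $z\in\SL_3(\FF_2[x])$. Hence $\gamma=sz$ has entries in $R$, which is false. So no triangle of $\sigma$ lies in $Y$.

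Suppose now that $[g,e]\in E_3(F,I)$ for all $e\in E_3(F)$. Then $\partial\sigma\in V$ is invariant under $E_3(R)$. The map $\partial$ is injective on $C_2(\Delta)$, so $s\sigma-\sigma\in C_2(Y)$ for every $s\in E_3(R)$. All triangles of $\sigma$ and $s\sigma$ lie outside $Y$, and hence $s\sigma=\sigma$. Thus $u$ has a finite $E_3(R)$-orbit. The stabilizer of $u$ is $\gamma\SL_3(\mathcal O)\gamma^{-1}$, so the entries of the matrices in $E_3(R)$ would have bounded degree in $t$. This is a contradiction.
\end{proof}

By Corollary~\ref{criterion}, for every $m\ge1$ the multiple commutator formula fails in $\GL_3(F)$ for a suitable choice of ideals, although $\GL_3(F)$ is generated by elementary matrices.

\end{document}
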